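\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\mei}{\mathcal{E}}
\newcommand{\trans}{^{\top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A minimum degree theorem for the inverse eigenvalue problem of a dense graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and minimum degree $\delta$, and let $\Delta=n-1-\delta$. It is shown that every multiset of $n$ real numbers with multiplicities at most $\delta-\lfloor 40000\,\Delta^2/n\rfloor$ is the spectrum of a symmetric matrix that has graph $G$ and the Strong Spectral Property. For $\Delta<\sqrt n/200$ this bound equals $\delta$, which is best possible, and it extends the Delta Theorem from one eigenvalue to the entire spectrum. The same conclusion is proved for non-constant multisets with multiplicities at most $n-16\Delta$. These results are applied to the minimum number $q(G)$ of distinct eigenvalues. Every graph with $\delta\ge 31n/32$ has $q(G)=2$, whereas deciding whether $q(G)=2$ is $\exists\R$-complete for graphs with $\delta\ge(1/2-\eps)n$.
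\end{abstract}

\section{Introduction}\label{sintro}

An inverse eigenvalue problem asks which spectra can occur in a given family of matrices. Here the family is specified by a graph. For a simple graph $G$ with vertices $1,\dots,n$, let $\mptn(G)$ be the set of real symmetric $n\times n$ matrices whose off-diagonal entry in position $(i,j)$ is nonzero exactly when $ij$ is an edge. The diagonal is unrestricted. A multiset is {\em realizable} by $G$ if it is the spectrum of a matrix in $\mptn(G)$, and the {\em inverse eigenvalue problem for $G$} is to find the realizable multisets; see \cite{HLS}. The least number of distinct values in a realizable multiset is denoted by $q(G)$ \cite{AACFMN}. Throughout, $\delta$ is the minimum degree of $G$, and
\[\Delta=n-1-\delta\]
is the maximum degree of the {\em complement} of $G$. Edges of the complement are called {\em nonedges}.

Barrett, Fallat, Hall, Hogben, Lin and Shader \cite{BFHHLS} introduced the Strong Spectral Property (SSP). They proved that a spectrum realized with the SSP is also realized by every supergraph on the same vertices. Adding edges therefore helps, and one expects a graph with large degrees to realize almost every spectrum. The difficulty is that a starting matrix with the SSP is needed, and a dense graph need not contain any large convenient subgraph.

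Several parts of this expectation are known. Every graph realizes every set of distinct numbers \cite{MS}, and the complete graph realizes every non-constant multiset \cite{BLM}. For a single multiple eigenvalue, Lov\'asz, Saks and Schrijver \cite{LSS} attained multiplicity equal to the vertex connectivity. Hall's recent Delta Theorem \cite{Hall} attains multiplicity $\delta$, settling conjectures of Maehara and others. These two results do not prescribe the remaining eigenvalues. For two eigenvalues, it is shown in \cite{BFFNRT} that $q(G)=2$ when $G$ has at most $\lfloor n/2\rfloor-1$ nonedges, with further results for graphs with up to $n-2$ nonedges.

In this paper we prove that a non-constant multiset with largest multiplicity $m$ is realizable by $G$, with the SSP, whenever
\[
m\le \delta-\left\lfloor \frac{40000\,\Delta^2}{n}\right\rfloor\qquad\mbox{or}\qquad m\le n-16\Delta .
\]
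There is no condition on the spacing of the eigenvalues or on the order of their multiplicities. The first bound is $\delta$ when $\Delta<\sqrt n/200$, and $\delta$ cannot be replaced by $\delta+1$. It gives the optimal value of $n-m$ up to a factor $1+o(1)$ whenever $\Delta=o(n)$. The second bound gives $q(G)=2$ for graphs that may have about $n^2/64$ nonedges.

The proofs do not begin with a matrix having the SSP. They produce one from a system of quadratic equations. The complex solutions of this system are controlled by counting points over finite fields, and real solutions are supplied by a topological argument. These tools are developed in Section \ref{stools}. Section \ref{sbulk} proves the second bound, and Section \ref{sdelta} combines it with the greedy orderings of \cite{Hall} to prove the first. Section \ref{sq} gives the applications to $q(G)$, including the hardness of deciding whether $q(G)=2$ below minimum degree $n/2$.

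\section{Motivation and fundamental results}\label{stools}

A symmetric matrix $A$ has the {\em SSP} if $X=O$ is the only symmetric matrix with $A\circ X=O$, $I\circ X=O$ and $AX=XA$, where $\circ$ is the entrywise product. Let $\mei_\sigma$ be the manifold of real symmetric matrices with spectrum $\sigma$. We use the following form of the definition.

\begin{prop}[{\cite[Sections 2.2 and 3.2]{BFHHLS}}]\label{prop:ssp}
A matrix $A\in\mptn(G)\cap\mei_\sigma$ has the SSP if and only if the map sending $B\in\mei_\sigma$ to its entries on the nonedges of $G$ is a submersion at $A$.
\end{prop}

A diagonal matrix with a repeated eigenvalue does not have the SSP. Along $\mei_\sigma$, an entry joining two equal diagonal values vanishes to second order at such a matrix. So each nonedge of this kind imposes a quadratic equation on a perturbation, rather than a linear one. Our aim is to find real solutions of these equations to which the implicit function theorem applies. We call a zero of $k$ polynomials {\em regular} if their Jacobian matrix has rank $k$ there.

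\subsection{Real zeros and sign symmetries}

Changing the sign of a row and the corresponding column preserves both the graph and the spectrum of a matrix. Such symmetries force real zero sets to be large. The next lemma is a statement of Bourgin--Yang type (compare \cite{MMS}), and we include a proof.

\begin{lem}\label{lem:top}
Let $T=\{\pm1\}^n$ act linearly on $\R^N$. Let $f_1,\dots,f_k$ be real polynomials with $f_i(ta)=\chi_i(t)f_i(a)$ for all $t\in T$, where each $\chi_i$ is a nontrivial character of $T$. Then their set $Z$ of common real zeros has dimension at least $N-k$.
\end{lem}

\begin{proof}
Let $T$ act freely on $S=(S^k)^n$ by antipodal maps. The manifold $M=(S\times\R^N)/T$ is a vector bundle over $(\R P^k)^n$, so
\[H^*(M;\F_2)=\F_2[x_1,\dots,x_n]/(x_1^{k+1},\dots,x_n^{k+1}).\]
Each $\chi_i$ defines a line bundle on $M$ whose first Stiefel--Whitney class is a nonzero linear form. The top class $e$ of the sum of these bundles is a product of $k$ such forms, so $e\ne0$.

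The polynomials $f_i$ define a section of the sum, with zero set $Z'=(S\times Z)/T$. Hence $e$ restricts to zero on $M\setminus Z'$. Suppose that $\dim Z<N-k$. Then $Z'$ is a closed set that is a finite union of submanifolds of codimension greater than $k$. Every $k$-cycle in $M$ can be moved off $Z'$, so $H^k(M;\F_2)\to H^k(M\setminus Z';\F_2)$ is injective. This is a contradiction.
\end{proof}

\subsection{Systems of quadratic forms}

Lemma \ref{lem:top} gives many zeros, but they might all be degenerate. This is excluded by a finite field version of the principle, due to Birch \cite{Birch}, that forms whose linear combinations have large rank behave like independent equations.

\begin{lem}\label{lem:birch}
Let $f_1,\dots,f_k$ be quadratic forms in $N$ variables with integer coefficients, and write $Q_X=\sum_i X_if_i$. Suppose there is a constant $c$ such that, for every finite field $\F$ of odd order $\kappa$ and every $R\ge0$,
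\begin{equation}\label{eq:count}
\left|\{X\in\F^k:\rank Q_X\le R\}\right|\le c\,\kappa^{R/4}.
\end{equation}
Then the common zero set $Z\subseteq\C^N$ is irreducible, has dimension $N-k$, and contains a regular point.
\end{lem}

\begin{proof}
The vectors $X$ with $Q_X=0$ form a subspace. By \eqref{eq:count}, applied to extensions of $\F$, this subspace is zero. Let $\psi$ be a nontrivial additive character of $\F$, and let $L\subseteq\F^N$ be a subspace of codimension $s$. Then
\[
|Z(\F)\cap L|=\kappa^{-k}\sum_{X\in\F^k}\ \sum_{a\in L}\psi(Q_X(a)).
\]
The inner sum is a Gauss sum of absolute value $\kappa^{N-s-\frac12\rank(Q_X|_L)}$, and $\rank(Q_X|_L)\ge\rank Q_X-2s$. Grouping the terms by rank and using \eqref{eq:count}, we obtain
\[
|Z(\F)|=\kappa^{N-k}\bigl(1+O(\kappa^{-1/4})\bigr),\qquad |Z(\F)\cap L|=O(\kappa^{N-k-s/2}).
\]
A point of $Z(\F)$ that is not regular lies in the kernel of $Q_X$ for some $X\ne0$. This kernel has codimension $s=\rank Q_X\ge1$. So the number of such points is at most
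\[
\sum_{s=1}^N O(\kappa^{s/4})\,O(\kappa^{N-k-s/2})=O(\kappa^{N-k-1/4}).
\]

Fix an odd prime $p$, and let $\F$ run over finite fields of characteristic $p$ over which all components of $Z$ and of its non-regular locus are defined. The Lang--Weil estimate \cite{LW} says that an absolutely irreducible variety of dimension $j$ has $(1+o(1))\kappa^j$ points. Hence $Z$ has dimension $N-k$ over $\overline{\F}_p$, it has exactly one component of that dimension, and its non-regular locus has smaller dimension. Every component of $Z$ has dimension at least $N-k$, so $Z$ is irreducible. These properties hold for every odd $p$ and are constructible in families, so they hold over $\C$.
\end{proof}

To verify \eqref{eq:count} we use the following notion. Let $X$ be a symmetric matrix with zero diagonal over a field. A {\em pivot pair} for $X$ is a pair of disjoint index sets $I,J$ such that the submatrix $X[I,J]$ is square and invertible, with $\rho=|I|$ as large as possible. Note that $\rho=0$ only when $X=O$.

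\begin{lem}\label{lem:pivot}
Let $I,J$ be a pivot pair for $X$, with $|I|=\rho$. Then
\begin{itemize}
\item[\rm(a)] $X$ is determined by $I$, $J$ and its rows indexed by $I\cup J$;
\item[\rm(b)] $X$ is the sum of a diagonal matrix and a matrix of rank at most $3\rho$.
\end{itemize}
\end{lem}

\begin{proof}
The matrix $X^*=X[\,\cdot\,,J]\,X[I,J]^{-1}X[I,\,\cdot\,]$ has rank $\rho$ and agrees with $X$ in the rows $I$ and the columns $J$. If $u\ne v$ both lie outside $I\cup J$, then $X[I\cup\{u\},J\cup\{v\}]$ is singular by maximality, so $X_{uv}=X^*_{uv}$. This proves (a). It also shows that $X-X^*$ is supported on the diagonal, the rows $J$ and the columns $I$, which proves (b).
\end{proof}

\section{Spectra without a dominant eigenvalue}\label{sbulk}

In this section $\sigma=\{\lambda_1,\dots,\lambda_n\}$ is a multiset whose largest multiplicity $m$ satisfies
\begin{equation}\label{eq:hyp}
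n-m\ge\max\{16\Delta,1\}.
\end{equation}
Give vertex $i$ the value $\lambda_i$. The vertices with a common value form a {\em class}. A pair of vertices is {\em inner} if it lies within a class, and {\em outer} otherwise. For a symmetric matrix $B=(b_{ij})$ supported on outer pairs and an inner pair $ii'$, put
\[
f_{ii'}(B)=\sum_{j:\ \lambda_j\ne\lambda_i}\frac{b_{ij}b_{i'j}}{\lambda_j-\lambda_i}.
\]

\subsection{The second order equations}

\begin{lem}\label{lem:second}
Regard the entries of $B$ on the outer edges of $G$ as variables, and set its other entries to zero. The forms $f_{ii'}$ indexed by the inner nonedges have a real regular zero $B_0$ at which every variable is nonzero, and at which $f_{ii'}\ne0$ for every inner edge $ii'$.
\end{lem}

\begin{proof}
After dividing each variable $b_{ij}$ by $|\lambda_i-\lambda_j|^{1/2}$, all coefficients are $\pm1$. We verify \eqref{eq:count}. View $X$ as a symmetric matrix supported on the inner nonedges, and put $R=\rank Q_X$.

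For each class $\alpha$, choose a pivot pair $I_\alpha,J_\alpha$ for $X[\alpha,\alpha]$, with $|I_\alpha|=\rho_\alpha$. Call the members of all these sets {\em pivots}, and let $\rho=\sum\rho_\alpha$. Let $D$, respectively $D'$, be the sum over all pivots of the number of inner, respectively outer, nonedges at the pivot. Then $D+D'\le2\rho\Delta$.

The matrix of $Q_X$ is indexed by the outer edges. It is block diagonal, with one block for each unordered pair of classes $\alpha,\beta$. In that block take the rows $ij$ with $i\in I_\alpha$, $j\in\beta$, and the columns $i'j$ with $i'\in J_\alpha$, $j\in\beta$. Since $I_\alpha$ and $J_\alpha$ are disjoint, this submatrix is a direct sum over $j\in\beta$. The summand for $j$ is $\pm\frac12X[I_\alpha,J_\alpha]$ with the rows and columns of the non-neighbors of $j$ deleted. Thus the rank of the block is at least $\rho_\alpha|\beta|$ minus the number of nonedges between $I_\alpha\cup J_\alpha$ and $\beta$. Summing over ordered pairs $(\alpha,\beta)$ gives
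\[
2R\ge\sum_\alpha\rho_\alpha(n-|\alpha|)-D'\ge16\rho\Delta-D'\ge8D .
\]
By Lemma \ref{lem:pivot}(a), at most $\kappa^D$ matrices $X$ have the given pivot pairs. Since $D\le R/4$ and the number of choices of pivot pairs does not depend on $\kappa$, \eqref{eq:count} holds.

By Lemma \ref{lem:birch}, the complex zero set $Z$ is irreducible, has the expected dimension, and contains a regular point. The action $b_{ij}\mapsto t_it_jb_{ij}$ of $\{\pm1\}^n$ multiplies $f_{ii'}$ by $t_it_{i'}$. So by Lemma \ref{lem:top} the real points of $Z$ have the same dimension, and they are Zariski dense in $Z$.

It remains to see that none of the functions required to be nonzero vanishes identically on $Z$. A point with a single nonzero variable lies in $Z$, so no variable vanishes on $Z$. By \eqref{eq:hyp}, the ends of an inner edge $ii'$ have a common neighbor $j$ outside their class. The point whose only nonzero variables are $b_{ij}=b_{i'j}=1$ lies in $Z$, and $f_{ii'}\ne0$ there.
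\end{proof}

\subsection{Passing to the isospectral manifold}

\begin{thm}\label{thm:bulk}
Let $G$ be a graph of order $n$, and let $\sigma$ be a non-constant multiset of $n$ real numbers with all multiplicities at most $n-16\Delta$. Then some $A\in\mptn(G)$ has spectrum $\sigma$ and the SSP.
\end{thm}

\begin{proof}
Let $A_0=\diag(\lambda_1,\dots,\lambda_n)$. For a symmetric matrix $B$ supported on all outer pairs, let $K$ be the skew-symmetric matrix with entries $b_{ij}/(\lambda_j-\lambda_i)$ on outer pairs and zeros elsewhere. Then $KA_0-A_0K=B$, and
\[
A(\tau,B)=e^{\tau K}A_0e^{-\tau K}=A_0+\tau B+\tfrac12\tau^2(KB-BK)+O(\tau^3)
\]
lies in $\mei_\sigma$. Divide its entries on outer pairs by $\tau$, and its entries on inner pairs by $\tau^2$. The resulting functions are analytic in $(\tau,B)$. At $\tau=0$ they equal $b_{ij}$ on outer pairs and $f_{ii'}(B)$ on inner pairs.

At $(0,B_0)$ the functions indexed by edges are nonzero, by Lemma \ref{lem:second}. Those indexed by nonedges vanish, and their derivative with respect to $B$ is surjective. By the implicit function theorem, for small $\tau>0$ there is a $B$ near $B_0$ with all these properties at $(\tau,B)$. Then $A(\tau,B)\in\mptn(G)$, and it has the SSP by Proposition \ref{prop:ssp}.
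\end{proof}

\section{Spectra with a dominant eigenvalue}\label{sdelta}

We now allow one multiplicity to be as large as the minimum degree. Section \ref{sscore} selects a small set of vertices that will carry the other eigenvalues. Section \ref{ssext} shows that the remaining vertices can be attached to this set, and Section \ref{ssmain} assembles the matrix.

Shift $\sigma$ so that its most frequent value is $0$, with multiplicity $m$. Put $r=n-m$, and let $\Lambda$ be the $r\times r$ diagonal matrix of the nonzero values. In view of Theorem \ref{thm:bulk}, we assume until the end of the proof of Theorem \ref{thm:main} that
\begin{equation}\label{eq:range}
\Delta+1+\lfloor40000\,\Delta^2/n\rfloor\le r<16\Delta .
\end{equation}

\subsection{The core}\label{sscore}

Let $w=65r$. By \eqref{eq:range}, $n>2666\Delta>2w$, so $t=\lfloor n/w\rfloor\ge2n/(3w)$. As in \cite{Lov}, partition the vertices into $t$ parts with as few nonedges inside parts as possible. Each vertex then has at most $d=\lfloor\Delta/t\rfloor$ non-neighbors in its own part. Choose a set $W$ of $w$ vertices within a largest part, and call it the {\em core}. Put
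\[g=24d,\qquad s=r-g .\]
Since $d\le3w\Delta/(2n)<1560\,\Delta^2/n$, we have $g\le\lfloor40000\,\Delta^2/n\rfloor$. Therefore $s\ge\Delta+1$.

Consider $w\times r$ matrices $U$ with rows $\bu_i\trans$, $i\in W$. For a diagonal $r\times r$ matrix $\Phi$, let $Z(\Phi)$ be the set of complex solutions of
\begin{equation}\label{eq:null}
U\trans U=O,\qquad \bu_i\trans\Phi\,\bu_j=0\quad\mbox{for all nonedges $ij$ within $W$}.
\end{equation}
Let $k$ be the number of scalar equations, of which $\binom{r+1}2$ come from $U\trans U=O$. Write $P_h=I_h\oplus O_{r-h}$. If $\Phi$ is invertible, then scaling the columns of $U$ identifies $Z(\Phi)$ with $Z(P_r)$.

\begin{lem}\label{lem:null}
\begin{itemize}
\item[\rm(a)] For $h\in\{g,r\}$, the set $Z(P_h)$ is irreducible, has dimension $wr-k$, and contains a regular point.
\item[\rm(b)] Let $W_0\subseteq W$ with $|W_0|\le r$. The entries of $U$ in the rows $W_0$ and the last $s$ columns are algebraically independent functions on $Z(P_g)$.
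\end{itemize}
\end{lem}

\begin{proof}
We verify \eqref{eq:count} for the forms \eqref{eq:null} with $\Phi=P_h$, after setting to zero the entries in the rows $W_0$ and the last $r-h$ columns. A linear combination of these forms has as its matrix a principal submatrix of
\[X\otimes P_h+I_w\otimes Y,\]
where $X$ is symmetric and supported on the nonedges within $W$, and $Y$ is a symmetric $r\times r$ matrix. Let $R$ be the rank of the form. Let $I,J$ be a pivot pair for $X$ with $|I|=\rho$, and let $\omega=\min_{\theta\in\F}\rank(Y+\theta P_h)$.

The matrix of the form contains $X[I,J]\otimes I_h$ as a submatrix, so $R\ge\rho h$. Next, write $X=\diag(\theta_i)+X_1$ with $\rank X_1\le3\rho$, by Lemma \ref{lem:pivot}(b). Restricting to the variables in the rows $W\setminus W_0$ gives
\[
R\ge\sum_{i\in W\setminus W_0}\rank(Y+\theta_iP_h)-3\rho h\ge64r\omega-3R .
\]
Hence $R\ge16r\omega$, and so $R\ge\rho h/2+8r\omega$.

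If $\rho\ge1$, then $d\ge1$ and $\rho h/2\ge12\rho d\ge8\rho d+4$. If $\omega\ge1$, then $8r\omega\ge4r\omega+4$. If $\rho=\omega=0$ and $(X,Y)\ne(O,O)$, then $X=O$ and $Y\neq O$, so $R\ge|W\setminus W_0|\ge4$. Thus every nonzero pair $(X,Y)$ satisfies
\[R\ge4(2\rho d+r\omega+1).\]
For given $\rho$ and $\omega$ there are $O(\kappa^{2\rho d})$ matrices $X$, by Lemma \ref{lem:pivot}(a), and $O(\kappa^{r\omega+1})$ matrices $Y$. This proves \eqref{eq:count}.

Lemma \ref{lem:birch} with $W_0=\emptyset$ gives (a). For (b), project $Z(P_g)$ onto the $s|W_0|$ entries in question. By Lemma \ref{lem:birch}, the fiber over zero has dimension $wr-k-s|W_0|$. Since $Z(P_g)$ is irreducible of dimension $wr-k$, the image has dimension $s|W_0|$.
\end{proof}

\subsection{Attaching the remaining vertices}\label{ssext}

List the core first. Then repeatedly list a vertex that has the fewest non-neighbors among the vertices already listed. For $v\notin W$, let $N_v$ be the set of non-neighbors of $v$ that precede $v$, and let $k_v=|N_v|\le\Delta$. For $v\in W$ put $k_v=0$. The rule for listing vertices gives the following property, which is the one exploited in \cite{Hall}:
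\begin{equation}\label{eq:greedy}
\mbox{if $v\notin W$ and $u$ precedes $v$, then at least $k_u$ members of $N_v$ precede $u$.}
\end{equation}

\begin{defn}
Let $\Phi$ be an invertible diagonal matrix. A complex $w\times r$ matrix $U$ is {\em $\Phi$-extendable} if there are vectors $\bu_v\in\C^r$, $v\notin W$, with the following properties for every $v\notin W$. The vectors $\bu_u$, $u\in N_v$, are linearly independent, and for $u$ preceding $v$ we have $\bu_u\trans\Phi\,\bu_v=0$ if and only if $u\in N_v$.
\end{defn}

The next proof uses a weighting of coordinates in place of the leading monomial argument of \cite{Hall}. This allows the core to satisfy \eqref{eq:null}.

\begin{lem}\label{lem:ext}
For every invertible diagonal $\Phi$, some $U\in Z(\Phi)$ is $\Phi$-extendable.
\end{lem}

\begin{proof}
By scaling columns, it suffices to prove this for one $\Phi$. We use $\Phi_\eps=I_g\oplus\diag(\eps,\eps^2,\dots,\eps^s)$ with $\eps\ne0$ small. Note that $\Phi_0=P_g$.

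Let $U\in Z(P_g)$. For $v\in W$, let $\bx_v\in\C^s$ consist of the last $s$ coordinates of $\bu_v$. For $v\notin W$, let $\bx_v\in\C^s$ have its first $k_v$ coordinates zero and its other coordinates free. Fix $v\notin W$. Let $u_1,\dots,u_p$ be the members, in order, of either $N_v$ or $N_v\cup\{u\}$, where $u$ is a neighbor of $v$ preceding $v$. Then $p\le\Delta+1\le s$, and $k_{u_i}<i$ by \eqref{eq:greedy}. So the diagonal of the matrix $(x_{u_i,j})_{i,j\le p}$ contains no prescribed zero. By Lemma \ref{lem:null}(b), the determinant of this matrix is not identically zero.

Since $Z(P_g)$ is irreducible, we can choose a regular point $U$ and the free coordinates so that all these determinants are nonzero, and so that $x_{v,k_v+1}\ne0$ for all $v\notin W$. By the implicit function theorem there is a holomorphic curve $U(\eps)\in Z(\Phi_\eps)$ with $U(0)=U$.

We construct holomorphic vectors $\bu_v(\eps)$, $v\notin W$, in order, so that the last $s$ coordinates of $\bu_v(0)$ form $\bx_v$. With $\ell=k_v$ and unknowns $y_1,\dots,y_\ell$, put
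\[
\bu_v=(\underbrace{0,\dots,0}_{g},\ \eps^{\ell}y_1,\ \eps^{\ell-1}y_2,\ \dots,\ \eps y_\ell,\ x_{v,\ell+1},\dots,x_{v,s})\trans .
\]
For $u$ preceding $v$,
\begin{equation}\label{eq:lead}
\eps^{-(\ell+1)}\,\bu_u\trans\Phi_\eps\bu_v=x_{u,1}y_1+\dots+x_{u,\ell}y_\ell+x_{u,\ell+1}x_{v,\ell+1}+O(\eps).
\end{equation}
Setting \eqref{eq:lead} to zero for $u\in N_v$ gives a linear system for the $y_j$ whose matrix is invertible at $\eps=0$. Its solution is holomorphic, so $\bu_v(0)$ is as required. The same invertibility shows that the vectors $\bu_u$, $u\in N_v$, are independent for small $\eps$.

Finally, let $u$ be a neighbor of $v$ preceding $v$. If \eqref{eq:lead} vanished at $\eps=0$, then the nonzero vector $(y_1,\dots,y_\ell,x_{v,\ell+1})\trans$ would lie in the kernel of the invertible matrix belonging to $N_v\cup\{u\}$. So \eqref{eq:lead} is nonzero for small $\eps$.
\end{proof}

Extensions can be parametrized by polynomials, following the sequential construction of \cite{LSS}. For $v\notin W$ in order, let $\bu_v$ be a free scalar times the generalized cross product in $\C^r$ of the vectors $\Lambda\bu_u$, $u\in N_v$, and of $r-1-k_v$ free vectors. Let $z$ denote all the free parameters, and let $B(U,z)$ be the matrix with rows $\bu_v\trans$, $v\notin W$. Its entries are real polynomials, and $\bu_u\trans\Lambda\bu_v=0$ holds identically for $u\in N_v$. If the vectors $\bu_u$, $u\in N_v$, are independent, then every solution $\bu_v$ of these equations arises in this way. If they are dependent, then $\bu_v=0$.

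Let $\Theta(U,z)$ be the product of the quantities $\bu_u\trans\Lambda\bu_v$ over the edges $uv$ not contained in $W$. Every $v\notin W$ has a neighbor in $W$. Hence $U$ is $\Lambda$-extendable if and only if $\Theta(U,\cdot)$ is not the zero polynomial. In particular, the matrices that are not $\Lambda$-extendable form a Zariski closed set. By the definition, this set is invariant under multiplication by nonzero scalars.

\begin{lem}\label{lem:real}
There is a real $\Lambda$-extendable matrix $U_1$ such that $U_1\Lambda U_1\trans\in\mptn(G[W])$, and such that $U_1$ is a regular solution of
\begin{equation}\label{eq:core}
U\trans U=I,\qquad \bu_i\trans\Lambda\bu_j=0\quad\mbox{for all nonedges $ij$ within $W$}.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma'$ consist of the diagonal entries of $\Lambda$ and $w-r$ zeros. Its largest multiplicity is $w-r$, and $r\ge16d$. By Theorem \ref{thm:bulk}, $G[W]$ realizes $\sigma'$ with the SSP. Write the matrix as $U_0\Lambda U_0\trans$, where $U_0$ is real and $U_0\trans U_0=I$. The map $U\mapsto U\Lambda U\trans$ from the manifold $\{U\trans U=I\}$ to $\mei_{\sigma'}$ is a submersion, because it commutes with the transitive actions of the orthogonal group. So $U_0$ is a regular solution of \eqref{eq:core}, by Proposition \ref{prop:ssp}.

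Let $\mathcal C$ be the irreducible component through $U_0$ of the complex solution set of \eqref{eq:core}. It has dimension $wr-k$, and the real solutions in any neighborhood of $U_0$ are Zariski dense in it. Consider the asymptotic cone of $\mathcal C$, which is the set of limits of sequences $c_iU^{(i)}$ with $U^{(i)}\in\mathcal C$ and $c_i\to0$. It also has dimension $wr-k$, and it is contained in $Z(\Lambda)$. By Lemma \ref{lem:null}(a), it equals $Z(\Lambda)$.

If no point of $\mathcal C$ were $\Lambda$-extendable, then no point of its asymptotic cone would be, contrary to Lemma \ref{lem:ext}. So the extendable points form a nonempty Zariski open subset of $\mathcal C$. This subset contains real points arbitrarily close to $U_0$, and any sufficiently close one serves as $U_1$.
\end{proof}

\subsection{The minimum degree theorem}\label{ssmain}

\begin{thm}\label{thm:main}
Let $G$ be a graph of order $n$ and minimum degree $\delta$, and let $\Delta=n-1-\delta$. Let $\sigma$ be a multiset of $n$ real numbers with all multiplicities at most
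\[\delta-\lfloor40000\,\Delta^2/n\rfloor .\]
Then some $A\in\mptn(G)$ has spectrum $\sigma$ and the SSP.
\end{thm}

\begin{proof}
If $r\ge16\Delta$, then Theorem \ref{thm:bulk} applies. Otherwise \eqref{eq:range} holds. Take $U_1$ from Lemma \ref{lem:real}, fix a real $z$ with $\Theta(U_1,z)\ne0$, and write $B(U)=B(U,z)$. Consider the system
\begin{equation}\label{eq:tau}
U\trans U+\tau^2B(U)\trans B(U)=I,\qquad \bu_i\trans\Lambda\bu_j=0\quad\mbox{for all nonedges $ij$ within $W$}.
\end{equation}
For $\tau=0$ it has the regular solution $U_1$. So for small $\tau>0$ it has a real regular solution $U$ near $U_1$. Put
\[
\wt U=\begin{pmatrix}U\\ \tau B(U)\end{pmatrix},\qquad A=\wt U\Lambda\wt U\trans .
\]
The columns of $\wt U$ are orthonormal, so $A$ has spectrum $\sigma$. Its entries on nonedges vanish by construction, and its entries on edges are nonzero by continuity. Thus $A\in\mptn(G)$.

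To check the SSP, regard $\wt U$ as a variable $n\times r$ matrix. Let $\Psi_2$ record the entries of $\wt U\Lambda\wt U\trans$ on the nonedges not contained in $W$. Let $\Psi_1$ record $\wt U\trans\wt U$ and the entries on the remaining nonedges. The derivative of $\Psi_2$ with respect to the rows outside $W$ is block triangular. Its diagonal blocks have full row rank, because the rows of $\wt U$ indexed by each $N_v$ are independent. So $\Psi_2$ is a submersion at our point. The graph of $U\mapsto\tau B(U)$ lies in the zero set of $\Psi_2$, and $\Psi_1$ is a submersion on this graph by the regularity of \eqref{eq:tau}. Hence $(\Psi_1,\Psi_2)$ is a submersion.

It follows that the entries on the nonedges define a submersion on the manifold $\{\wt U\trans\wt U=I\}$. This map factors through $\mei_\sigma$, so $A$ has the SSP by Proposition \ref{prop:ssp}.
\end{proof}

\begin{cor}\label{cor:delta}
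If $\Delta<\sqrt n/200$, then $G$ realizes, with the SSP, every multiset of $n$ real numbers whose multiplicities are at most $\delta$. In particular, $\mptn(G)$ contains an orthogonal projection of every rank from $n-\delta$ to $\delta$.
\end{cor}

The next example shows that the bound $\delta$ is sharp. It also shows that the hypothesis of density cannot be omitted.

\begin{ex}\label{ex:sharp}
Let $G$ be a complete multipartite graph with at least two parts, the largest of size $\Delta+1$. Let $\lambda$ be the smallest eigenvalue of $A\in\mptn(G)$. The matrix $A-\lambda I$ is positive semidefinite and has no zero row, so its diagonal is positive. Its principal submatrix on a largest part is therefore invertible. Hence $\lambda$ has multiplicity at most $n-\Delta-1=\delta$.

Now let $G$ consist of two copies of $K_{\delta+1}$ joined by one edge, where $\delta\ge2$. Then $\delta=n/2-1$. Two vertices at distance $3$ are joined by a unique shortest path, so $q(G)\ge4$ by \cite[Theorem 3.2]{AACFMN}. Yet there are multisets of size $n$ with three distinct values and multiplicities at most $\delta$.
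\end{ex}

\section{Application to the minimum number of distinct eigenvalues}\label{sq}

As in \cite{BFHHLS}, let $q_S(G)$ be the least number of distinct eigenvalues of a matrix in $\mptn(G)$ with the SSP. We show that $q$ is trivial for large minimum degree, and as hard as real polynomial feasibility just below $n/2$.

\subsection{Large minimum degree}

\begin{cor}\label{cor:q2}
If $n\ge2$ and $\Delta\le n/32$, then $q(G)=q_S(G)=2$. More generally, $\mptn(G)$ contains an orthogonal projection of rank $j$ with the SSP whenever $0<j<n$ and $16\Delta\le j\le n-16\Delta$.
\end{cor}

\begin{proof}
The second statement is a case of Theorem \ref{thm:bulk}. For the first, take $j=\lfloor n/2\rfloor$, and note that $G$ has an edge.
\end{proof}

\subsection{Minimum degree below $n/2$}

The class $\exists\R$ consists of the decision problems that reduce in polynomial time to the real solvability of integer polynomial equations. It contains NP. The minimum rank problem for graphs is known to be $\exists\R$-complete; see \cite[Problem A20]{SCM}. We use the theorem of Kim, de Mesmay and Miltzow \cite{KMM} that it is $\exists\R$-complete to decide whether a matroid of rank $3$, given by its independent sets, is representable over $\R$.

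\begin{thm}\label{thm:hard}
For every $\eps>0$, deciding whether $q(G)=2$ is $\exists\R$-complete for graphs with $\delta\ge(1/2-\eps)n$.
\end{thm}

\begin{proof}
A graph with an edge has $q(G)=2$ exactly when some $M\in\mptn(G)$ satisfies $M^2=I$. So the problem is in $\exists\R$.

Take a matroid of rank $3$. We may assume that it is simple, with elements $1,\dots,p$ and lines $L_1,\dots,L_h$. It is representable if and only if there are vectors $\bx_1,\dots,\bx_h,\by_1,\dots,\by_p\in\R^3$ with
\begin{equation}\label{eq:inc}
\bx_i\trans\by_j=0\iff j\in L_i .
\end{equation}
Indeed, a representation $(\by_j)$ gives such $\bx_i$ as normal vectors. Conversely, under \eqref{eq:inc} a collinear triple is orthogonal to some $\bx_i\ne0$. A non-collinear triple and the three lines it spans give an invertible diagonal $3\times3$ submatrix of $(\bx_i\trans\by_j)$.

Let $N=\max\{h+p,\lceil(p+5)/(4\eps)\rceil\}$. The graph $G$ consists of three disjoint cliques $V_1,V_2,C$, where $|V_1|=|V_2|=N$ and $C=\{1,\dots,p,c_1,c_2,c_3\}$. There are no edges between $V_1$ and $V_2$. Every vertex of $V_1\cup V_2$ is adjacent to all of $C$, with these exceptions:
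\begin{itemize}
\item for each $i\le h$, one vertex $a_i\in V_1$ is adjacent in $C$ exactly to $C\setminus L_i$;
\item for each $j\le p$, one vertex $b_j\in V_2$ is adjacent in $C$ exactly to $j,c_1,c_2,c_3$.
\end{itemize}
Then $n=2N+p+3$ and $\delta\ge N-1\ge(1/2-\eps)n$.

Suppose that $M\in\mptn(G)$ and $M^2=I$. The $(V_1,V_2)$ block of $M^2$ gives $M[V_1,C]\,M[C,V_2]=O$. The columns $b_j$ show that $\rank M[C,V_2]\ge p$, so $\rank M[V_1,C]\le3$. Factoring this matrix gives \eqref{eq:inc}.

Conversely, assume \eqref{eq:inc}. Choose generic vectors $\by_{c_1},\by_{c_2},\by_{c_3}$, and let $Y$ be the matrix with rows $\by_c\trans$, $c\in C$. We define matrices $K_1$ and $K_2$ with rows indexed by $V_1$ and $V_2$, and columns indexed by $C$. Row $a_i$ of $K_1$ is $(Y\bx_i)\trans$, and its other rows are generic vectors in the column space of $Y$. Row $b_j$ of $K_2$ is the linear dependency among $\by_j,\by_{c_1},\by_{c_2},\by_{c_3}$, and its other rows are generic vectors in the kernel of $Y\trans$. These matrices have the zero patterns prescribed by $G$, and $K_1K_2\trans=O$.

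Replace $K_1$ by $K_1D$ and $K_2$ by $K_2D^{-1}$, for a generic diagonal matrix $D$, and then scale the rows generically. Let $K$ be the matrix obtained by stacking $K_1$ on $K_2$. Column $c_1$ of $K$ has no zero entry, and neither does some row of $K$. Hence $K_1K_1\trans$, $K_2K_2\trans$ and $K\trans K$ have no zero entries, while still $K_1K_2\trans=O$. For small $\tau>0$, the standard orthogonal dilation
\[
M=\begin{pmatrix}-(I-\tau^2KK\trans)^{1/2}&\tau K\\ \tau K\trans&(I-\tau^2K\trans K)^{1/2}\end{pmatrix}
\]
is symmetric and satisfies $M^2=I$. Its $(V_1,V_2)$ block is zero, because $KK\trans$ is block diagonal. Expanding the square roots to order $\tau^2$ shows that $M\in\mptn(G)$.
\end{proof}

\section{Conclusions}

For a graph whose complement has maximum degree below $\sqrt n/200$, the Delta Theorem holds for entire spectra: every multiset with multiplicities at most $\delta$ is realized, and with the SSP. For larger $\Delta$ the same is true up to an error of order $\Delta^2/n$. The method replaces the search for an explicit starting matrix by a rank estimate for quadratic forms and a parity argument. It may apply to other inverse problems with sign symmetries.

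These results do not solve the inverse eigenvalue problem for dense graphs completely. Multiplicities above $\delta$ are not treated, and the constants have not been optimized. Two questions remain in particular. First, can the term $\lfloor40000\,\Delta^2/n\rfloor$ be removed whenever $\Delta$ is a small fraction of $n$? Second, what minimum degree forces $q(G)=2$? Corollary \ref{cor:q2} and Example \ref{ex:sharp} place the answer asymptotically between $n/2$ and $31n/32$, and Theorem \ref{thm:hard} indicates that no simple criterion should be expected below the smaller value.

\end{document}
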